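\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\B{{\mathcal B}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\o{\omega}
\def\O{\Omega}
\def\ep{\varepsilon}
\def\dist{{\rm dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem FG}

\begin{document}

\title[A Blaschke-type criterion]
{A Blaschke-type criterion for Riesz measures and zero sets of functions
growing near a boundary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed subset $E$ of the unit circle and every $q>0$ we describe the
Riesz measures of the subharmonic functions in the unit disk that are majorized
by a multiple of $\dist(z,E)^{-q}$, and the zero sets of the corresponding
analytic functions. The criterion compares the Blaschke sum of a finite set of
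zeros with an integral involving the derivative of its Blaschke product. It
contains the necessary condition of S.~Favorov and L.~Golinskii, reduces to a
local condition when $q>1$, and extends to a wide class of majorants of at most
power growth. We also apply it to eigenvalues of contractions.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a nonempty closed subset of the unit circle $\T$, let
$\rho(z)=\dist(z,E)$, and let $m$ be the normalized Lebesgue measure on $\T$. Put
$$
I(\a,E)=\int_0^2 m\{\z\in\T:\rho(\z)<s\}\,\frac{ds}{s^{\a+1}}.
$$
S.~Favorov and L.~Golinskii \cite{fg1} proved the following result on the Riesz
measure $\mu=(1/2\pi)\triangle v$ of a subharmonic function $v$ in the unit disk
$\D$. We always assume that $v\not\equiv-\infty$.

\begin{Th}
Let $v\le\rho^{-q}$ in $\D$, $q>0$. If $\a\le q$ and $I(\a,E)<\infty$, then
$$
\int_\D(1-|\l|)\,\rho(\l)^{q-\a}\,d\mu(\l)<\infty.
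$$
\end{Th}

The case of finite $E$ and $v=\log|f|$ goes back to A.~Borichev, L.~Golinskii and
S.~Kupin \cite{bgk1}. Local versions and other majorants are treated in
\cite{fg2,fr,bgk2,fg3}. These Blaschke-type conditions are necessary, and the
converse found in \cite{fg2} leaves a gap: a sequence with
$\sum(1-|z_n|)\rho(z_n)^{q}<\infty$ is the zero set of a function with
$\log|f|\le K\rho^{-q-1}$.

Complete descriptions of zero sets are known in special cases. They are due to
F.~Shamoyan \cite{sh} for $E=\T$ and $q>1$ (after C.~Linden \cite{li}), to
F.~Shamoyan and E.~Rodikova \cite{sr} for a class of majorants with finite $E$,
and to B.~Korenblum \cite{ko} and K.~Seip \cite{se} for radial majorants of
logarithmic type. For $q\le1$ we know of no such description even when $E=\T$;
see the survey \cite{cs}. There are also general criteria of another kind, by
D.~Luecking \cite{lu} and B.~Khabibullin \cite{kh}. They require the existence of
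a harmonic majorant, or an inequality for all Jensen potentials.

We give an explicit criterion for all $E$ and $q$. For a positive Radon measure
$\mu$ in $\D$ and a compact set $F\subset\D$ put
$$
\B(F)=\int_F(1-|\l|)\,d\mu(\l),\qquad
P_F(\z)=\int_F\frac{1-|\l|^2}{|\z-\l|^2}\,d\mu(\l),\quad \z\in\T.
$$

\begin{theorem}\label{t1}
Let $q>0$. The measure $\mu$ is the Riesz measure of a subharmonic function $v$
with $v\le K\rho^{-q}$ for some $K>0$ if and only if there is a constant $C$ such
that
\begin{equation}\label{crit}
\B(F)\le C\int_\T\min\bigl\{\rho^{-q},\,P_F^{\,q/(q+1)}\bigr\}\,dm
\end{equation}
for all compact $F\subset\D$.

If $K=1$ and $v(0)\ge0$, then $C$ depends only on $q$. Conversely, if
\eqref{crit} holds and $\mu$ is carried by $\{|\l|\ge1/2\}$, one can take
$v(0)=0$ and $K$ depending only on $C$ and $q$.
\end{theorem}

Theorem FG follows, apart from the numerical constants given in \cite{fg1}, from
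the sets $F\subset\{\rho>t\}$. For $q>1$ much smaller sets suffice. Put
$\Delta(z)=\{\l\in\D:|\l-z|\le\rho(z)/2\}$.

\begin{theorem}\label{t2}
For every $E$ and every $q>0$ the condition
\begin{equation}\label{loc}
\int_{\Delta(z)}(1-|\l|)\,d\mu(\l)\le C\rho(z)^{1-q},\qquad z\in\D,
\end{equation}
is sufficient for $\mu$ to be the Riesz measure of a function $v\le K\rho^{-q}$.
It is necessary if and only if $q>1$. In that case $C$ depends only on $q$ when
$K=1$ and $v(0)\ge0$.
\end{theorem}

The particular form of the majorant is inessential. Call a continuous function
$M:\D\to(0,\infty)$ \emph{admissible} if, for some $A\ge1$ and $\g>0$,
\begin{equation}\label{adm}
M(z)\le A\Bigl(\frac{|1-\bar zw|}{1-|z|}\Bigr)^{\g}M(w),\qquad z,w\in\D.
\end{equation}
The functions $\rho^{-q}$ are admissible. Sums, products, positive powers and the
map $M\mapsto\log(e+M)$ preserve admissibility. Thus the products of negative
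powers of distances considered in \cite{bgk1,fg3} are admissible too. Define
$$
M^*(\z,s)=\inf_{0<t\le1}\bigl\{M((1-t)\z)+st\bigr\},\qquad \z\in\T,\ s\ge0.
$$

\begin{theorem}\label{t3}
Let $M$ be admissible. The measure $\mu$ is the Riesz measure of a subharmonic
function $v$ with $v\le KM$ for some $K>0$ if and only if there is a constant $C$
such that
\begin{equation}\label{gen}
\B(F)\le C\int_\T M^*(\z,P_F(\z))\,dm(\z)
\end{equation}
for all compact $F\subset\D$. The last two assertions of Theorem \ref{t1} remain
true, with $A$ and $\g$ in place of $q$.
\end{theorem}

For analytic functions this takes the following form. Let $Z$ be a set of points
with multiplicities and without limit points in $\D$. For a finite $F\subset Z$
let $B_F$ be the Blaschke product with zeros $F$, counted with these
multiplicities.

\begin{theorem}\label{t4}
$Z$ is the zero set of an analytic function $f\not\equiv0$ with
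$\log|f|\le K\rho^{-q}$ for some $K$ if and only if
$$
\sum_{\l\in F}(1-|\l|)\le C\int_\T\min\bigl\{\rho^{-q},\,|B_F'|^{q/(q+1)}\bigr\}\,dm
$$
for some $C$ and all finite $F\subset Z$. For an admissible majorant $M$ the same
holds with the integrand $M^*(\z,|B_F'(\z)|)$.
\end{theorem}

In particular, the zero sets of the class $\log|f|\le K(1-|z|)^{-q}$ are
described, for every $q>0$, by
$$
\sum_{\l\in F}(1-|\l|)\le C\,\|B_F'\|_{H^p}^p,\qquad p=\frac q{q+1}.
$$
For the Korenblum class the integrand is $\log(e+|B_F'|)$. See \cite{in} for
related connections between derivatives of inner functions and Beurling--Carleson
sets. Our theorems concern the union of the classes over $K$. We do not describe
the zero sets for one fixed value of $K$.

The proof of necessity follows the Green function method of \cite{fg1}, with a
domain whose distance to $\T$ may vary freely. The proof of sufficiency uses the
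canonical factors of Djrbashian and Tsuji \cite{ts}, a harmonic correction as in
\cite{lu}, and duality as in \cite{kh}. The main new step is Lemmas
\ref{l1}--\ref{l3}, which reduce the inequality for an arbitrary representing
measure to \eqref{gen}.

Section \ref{s2} contains the proofs and an example. Section \ref{s3} deals with
eigenvalues of contractions.

\section{Proof of the main results}\label{s2}

The letters $C$ and $c$ denote positive constants that may change from line to
line, and $p=q/(q+1)$. By \eqref{adm}, an admissible $M$ satisfies
\begin{equation}\label{elem}
M\ge M(0)/A\ \text{ in }\D,\qquad M(z)\le 2^\g AM(0)\ \text{ for }|z|\le1/2.
\end{equation}
The function $M^*(\z,s)$ is nondecreasing in $s$ and is at least $M(0)/A$.

The majorant $M=\rho^{-q}$ is admissible with $A=2^q$ and $\g=q$, because
$$
\rho(w)\le\rho(z)+|1-\bar zw|\le2\rho(z)\,\frac{|1-\bar zw|}{1-|z|}.
$$
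For this majorant
\begin{equation}\label{mstar}
M^*(\z,s)\asymp1+\min\{\rho(\z)^{-q},s^p\},
\end{equation}
with constants depending only on $q$. Indeed, $\rho((1-t)\z)$ lies between
$(t+\rho(\z))/3$ and $t+\rho(\z)$. For the upper bound let $t\to0$, or take
$t=\min\{1,s^{-1/(q+1)}\}$. For the lower bound consider $t\ge s^{-1/(q+1)}$ and
$t<s^{-1/(q+1)}$ separately.

\medskip
{\it Proof of Theorem \ref{t3}: necessity.}
Suppose first that $v\le M$ and $v(0)\ge0$. Let $\psi:\T\to(0,1]$ be a Borel
function with finitely many values. Let $\Psi$ and $U$ be the Poisson integrals
of $\psi(\z)$ and $M((1-\psi(\z))\z)$, and put
$$
g(z)=\log\frac1{|z|}-\Psi(z),\qquad \O=\{z\in\D:g(z)>0\}.
$$
The open set $\O$ contains $0$ and is relatively compact in $\D$. It is connected
by the maximum principle, and $g$ is its Green function with pole at $0$.

Let $z\in\partial\O$ and $d=1-|z|$. Since $\log(1/|z|)=\Psi(z)\le1$, we have
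$\Psi(z)\le3d$. The arc $J=\{\z\in\T:|\z-z/|z||\le d\}$ has harmonic measure at
least $1/(4\pi)>1/13$ at $z$. By Chebyshev's inequality, $\{\psi>78d\}$ has
harmonic measure at most $1/26$. Hence $J\cap\{\psi\le78d\}$ has harmonic measure
at least $1/26$. For $\z$ in this set the point $w=(1-\psi(\z))\z$ satisfies
$|1-\bar zw|\le80d$. So \eqref{adm} gives $M(z)\le C_0U(z)$ with
$C_0=26\cdot80^\g A$.

Thus $C_0U$ is a harmonic majorant of $v$ in $\O$. The Riesz representation
\cite[Section 4.5]{ran} yields $\int_\O g\,d\mu\le C_0U(0)-v(0)\le C_0U(0)$. Since
$1-|\l|\le\log(1/|\l|)$,
$$
\B(F)-\int_\T\psi P_F\,dm=\int_F\bigl(1-|\l|-\Psi(\l)\bigr)\,d\mu(\l)\le C_0U(0).
$$
Therefore
$$
\B(F)\le C_0\int_\T\bigl[M((1-\psi(\z))\z)+\psi(\z)P_F(\z)\bigr]\,dm(\z).
$$
Enumerate the rationals of $(0,1]$, and let $\psi(\z)$ minimize the bracket among
the first $n$ of them. As $n\to\infty$ we obtain \eqref{gen} with $C=C_0$.

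For a general $v\le KM$ let $v_1$ be the Poisson modification of $v$ in
$\{|z|<1/2\}$. By \eqref{elem}, $c(v_1-v_1(0))\le M$ for some $c\in(0,1]$. The
Riesz measure of this function equals $c\mu$ in $\{|\l|>1/2\}$, so \eqref{gen}
holds for compact subsets of that annulus. The remaining part of $\mu$ adds a
bounded amount to $\B(F)$, which is absorbed since $M^*\ge M(0)/A$. \qed

\medskip
For the converse we need three lemmas in the upper half-plane $\HH$. Write
$z=x_z+iy_z$, and let $m_2$ be the area measure. Fix an integer $N\ge1$. Let
$\s\ne0$ be a $2\pi$-periodic positive Radon measure, carried by a strip
$0<\delta\le y\le1$, such that
\begin{equation}\label{ann}
\int\frac{d\s(w)}{(w-\bar z)^{N+1}}=0\qquad\text{whenever }y_z\ge0.
\end{equation}
In the lemmas no constant depends on $\s$ or $\delta$. Put
$$
b(z)=\int\frac{y_z^N}{|w-\bar z|^{N+1}}\,d\s(w).
$$
This function is positive, continuous, periodic and bounded in $\HH$, and it
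vanishes on $\R$. Comparing the kernels we get
\begin{align}
b(x+it')&\le(t'/t)^N\,b(x+it), && 0<t\le t',\label{b1}\\
b(x+it)&\le2^{N+1}\,b(x'+it), && |x-x'|\le t.\label{b2}
\end{align}

Given $x_0\in\R$ and $r>0$, put
$$
z_0=x_0+ir,\qquad \b=b(z_0),\qquad Q=\{x+iy:|x-x_0|\le r,\ 0\le y\le r\}.
$$
Let $\s_0$ be the restriction of $\s$ to $\{|w-x_0|<4r\}$, and let
$$
H(z)=\int\frac{y_z+y_w}{|w-\bar z|^2}\,d\s_0(w),\qquad
a(z)=\int\frac{y_z}{|w-\bar z|^2}\,d\s_0(w).
$$

\begin{lemma}\label{l1}
For $z\in Q$ and $L\ge1$, with $C=C(N)$,
\begin{enumerate}
\item[(i)] $H(z)+r|\nabla H(z)|\le C\b$;
\item[(ii)] $b(z)\le a(z)+C(y_z/r)^N\b$, and in particular $b(z)\le C\b$;
\item[(iii)] $a(z)\le L^{N-1}b(z)+C\b/L$;
\item[(iv)] $\displaystyle\int_Q\bigl(a(z)-2a(\o)\bigr)_+\,
\frac{dm_2(\o)}{|\o-\bar z|^2}\le C\b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\s_0(\HH)\le5^{N+1}r\b$. If $z\in Q$ and $|w-x_0|\ge4r$, then
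$|w-\bar z|\ge\frac25|w-\bar z_0|$. Hence
\begin{equation}\label{far}
\int\frac{d(\s-\s_0)(w)}{|w-\bar z|^{N+1}}\le C\b r^{-N},\qquad z\in Q.
\end{equation}

(i) We have $H(z)=-\operatorname{Im}\Phi(\bar z)$, where
$\Phi(\z)=\int(w-\z)^{-1}d\s_0(w)$. The bound on the mass of $\s_0$ gives
$|\Phi^{(j)}(\bar z_0)|\le C\b r^{-j}$ for $0\le j\le N$. By \eqref{ann} and
\eqref{far}, $|\Phi^{(N)}(\bar z)|\le C\b r^{-N}$ for all $z\in Q$. Now apply
Taylor's formula at $\bar z_0$ to $\Phi$ and $\Phi'$.

(ii) Use \eqref{far} and the inequalities $y_z\le|w-\bar z|$ and $a\le H$.

(iii) We may assume $y_z>0$. The points $w$ with $|w-\bar z|\le Ly_z$ contribute
at most $L^{N-1}b(z)$ to $a(z)$. Put $z'=x_z+iLy_z$. The other points satisfy
$|w-\overline{z'}|\le2|w-\bar z|$, so they contribute at most $4H(z')/L$. If
$Ly_z\le r$, then $H(z')\le C\b$ by (i). Otherwise
$H(z')\le\s_0(\HH)/r\le C\b$.

(iv) We have
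$$
H(z)=a(z)+\int\frac{y_w\,d\s_0(w)}{|w-\bar z|^2},\qquad
H(\o)\le2a(\o)+\int_{y_w>y_\o}\frac{y_w\,d\s_0(w)}{|w-\bar\o|^2}.
$$
Subtraction gives
$$
a(z)-2a(\o)\le|H(z)-H(\o)|+\int_{y_w>y_\o}
\Bigl(\frac{|z-\bar w|^2}{|\o-\bar w|^2}-1\Bigr)_+\frac{y_w\,d\s_0(w)}{|w-\bar z|^2}.
$$
By (i), the first term is at most $C\b|\o-\bar z|/r$, so it contributes at most
$C\b$ to the integral in (iv). The measure $y_w|w-\bar z|^{-2}d\s_0(w)$ has mass
at most $H(z)\le C\b$. It therefore remains to check that, for fixed $w$ and
$R=|z-\bar w|$,
\begin{equation}\label{ker}
\int_{0<y_\o<y_w}\Bigl(\frac{R^2}{|\o-\bar w|^2}-1\Bigr)_+
\frac{dm_2(\o)}{|\o-\bar z|^2}\le C.
\end{equation}
The integrand vanishes unless $|\o-\bar w|<R$. Since
$R-|\o-\bar w|\le|\o-z|\le|\o-\bar z|$, it does not exceed
$2R\,|\o-\bar w|^{-2}|\o-z|^{-1}$.

Where $R/2\le|\o-\bar w|<R$, this is at most $8/(R|\o-z|)$, and $|\o-z|\le2R$.
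That part of \eqref{ker} is at most $32\pi$. Where $|\o-\bar w|<R/2$, we have
$|\o-z|\ge R/2$, and the integrand is at most $4|\o-\bar w|^{-2}$. That part is
at most $4\pi\int_0^{y_w}(t+y_w)^{-1}dt=4\pi\log2$.
\end{proof}

For $s>0$ define the periodic function
$$
\psi_s(x)=\inf\{t>0:b(x+it)\ge s\}\in(0,\infty].
$$
It is lower semicontinuous in $(x,s)$, and $b(x+i\psi_s(x))=s$ whenever
$\psi_s(x)<\infty$. By \eqref{b1},
\begin{equation}\label{push}
\psi_s\le(s/s')^{1/N}\psi_{s'},\qquad s\le s'.
\end{equation}

\begin{lemma}\label{l2}
There are $c_0>0$ and $C$, depending only on $N$, with the following property. If
$z\in\HH$ and $0<s\le c_0b(z)$, then $\psi_s$ is finite everywhere and
$$
\int_\R\frac{\psi_s(x)}{|z-x|^2}\,dx\le C.
$$
\end{lemma}

\begin{proof}
Write $z=x_0+ir_0$ and $\b_j=2^jb(z)$, $j\ge0$. Let $r_j$ be the least $r\ge r_0$
with $b(x_0+ir)=\b_j$, and put $r_j=\infty$ if there is none. Since $b$ is
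bounded, only finitely many $r_j$ are finite.

Fix $j$ with $r_j<\infty$. By Lemma \ref{l1}(ii) and \eqref{b2}, there is
$c_1=c_1(N)$ such that $b(x+ir)\ge c_1\b_j$ whenever
$r\ge\max\{|x-x_0|,r_j\}$. We shall choose $c_0\le c_1$. Then, with
$s_j=c_0\b_j$,
\begin{equation}\label{cone}
\psi_{s_j}(x)\le\max\{|x-x_0|,r_j\}.
\end{equation}
We claim that, for every finite $r\in(r_j,r_{j+1}]$,
\begin{equation}\label{one}
\int_{r_j<|x-x_0|<r}\frac{\psi_{s_j}(x)}{|x-x_0|^2}\,dx\le C.
\end{equation}

Apply Lemma \ref{l1} with these $x_0$ and $r$, noting that $\b\le2\b_j$. Put
$z_j=x_0+ir_j$. By (ii), there is $\eta=\eta(N)\in(0,1)$ such that
$a(z_j)\ge\b_j/2$ if $r_j<\eta r$. If $r_j\ge\eta r$, then \eqref{one} follows
from \eqref{cone}, with the bound $2\log(1/\eta)$.

So let $r_j<\eta r$. Consider the points $\o=x+it$ with $r_j<|x-x_0|<r$ and
$0<t<\psi_{s_j}(x)$. By \eqref{cone} they lie in $Q$ and satisfy
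$|\o-\bar z_j|\le3|x-x_0|$. Also $b(\o)<s_j$, so (iii) gives
$$
a(\o)\le(c_0L^{N-1}+2C/L)\,\b_j\le\b_j/8,
$$
if we first choose $L=L(N)$ large and then $c_0=c_0(N)$ small. Hence
$a(z_j)-2a(\o)\ge\b_j/4$ at all these points. Now (iv), applied at $z_j$, proves
\eqref{one}.

For $s\le s_0$, \eqref{push} gives $\psi_s\le2^{-j/N}\psi_{s_j}$. Use
\eqref{cone} with $j=0$ on $|x-x_0|\le r_0$, and \eqref{one} elsewhere. The
integral in the lemma is then at most $2+C\sum_j2^{-j/N}$.
\end{proof}

Let $\Pi=\{w\in\HH:0\le x_w<2\pi\}$.

\begin{lemma}\label{l3}
Let $V$ be positive, continuous and $2\pi$-periodic in $\HH$. Suppose that
\begin{equation}\label{admH}
V(z)\le A'\bigl(|w-\bar z|/y_z\bigr)^{\g}\,V(w),\qquad z,w\in\HH,
\end{equation}
where $A'\ge1$ and $0<2\g<N$. Then, with $C=C(N,A',\g)$,
$$
\int_0^\infty\!\!\int_0^{2\pi}V(x+i\psi_s(x))\,dx\,ds\le C\int_\Pi V\,d\s,
$$
the integrand being taken as $0$ where $\psi_s(x)=\infty$.
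\end{lemma}

\begin{proof}
For $\tau>0$ the function $V_\tau=\min\{1,V/\tau\}^2$ satisfies \eqref{admH} with
the constant $(A')^2$ and the exponent $2\g$. Put
$$
f(x)=\int\frac{y_w}{|w-x|^2}\,V_\tau(w)\,d\s(w),\qquad\text{so that}\quad
\int_0^{2\pi}f\,dx=\pi\int_\Pi V_\tau\,d\s.
$$
Let $z=x_0+ir$, $r_k=2^kr$ and $I_k=[x_0-r_k,x_0+r_k]$. Let $H_k$ be the function
$H$ associated with $x_0$ and $r_k$. If $|w-x_0|<r_k$, then
$\int_{I_k}y_w|w-x|^{-2}dx\ge\pi/2$, this being the angle subtended by $I_k$ at
$w$. Consequently
$$
b(z)\le C\sum_{k\ge0}2^{-kN}\,\frac{\s\{|w-x_0|<r_k\}}{r_k}
\le C\sum_{k\ge0}\frac{2^{-kN}}{r_k}\int_{I_k}H_k\,dx.
$$
On $I_k$ we have two estimates:
$$
H_k\le C\,2^{kN}b(z),\qquad V_\tau(z)H_k\le C\,2^{2k\g}f.
$$
The first follows from Lemma \ref{l1}(i) and \eqref{b1}. The second holds because
$|w-\bar z|\le5\cdot2^kr$ for $|w-x_0|<4r_k$. We take their geometric mean, in
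the spirit of the maximal function argument of Fefferman and Stein \cite{fs}, and
obtain
$$
V_\tau(z)^{1/2}\,b(z)\le C\,b(z)^{1/2}\sum_{k\ge0}
\frac{2^{-k(N/2-\g)}}{r_k}\int_{I_k}\sqrt f\,dx.
$$
Hence $V_\tau(z)b(z)\le\phi_\tau(x_0)$, where $\phi_\tau$ is a constant times the
square of the Hardy--Littlewood maximal function of $\sqrt f$. By the maximal
theorem in $L^2(\T)$,
$$
\int_0^{2\pi}\phi_\tau\,dx\le C\int_\Pi V_\tau\,d\s.
$$
If $V(x+i\psi_s(x))>\tau$, then $s=b(x+i\psi_s(x))\le\phi_\tau(x)$. So the set of
such pairs $(x,s)$ with $0\le x<2\pi$ has area at most $C\int_\Pi V_\tau\,d\s$.
Integrate in $\tau$ and use $\int_0^\infty V_\tau\,d\tau=2V$.
\end{proof}

{\it Proof of Theorem \ref{t3}: sufficiency.}
Let \eqref{gen} hold with a constant $C_1$. We may assume that $\mu$ is carried
by $\{|\l|\ge1/2\}$. Indeed, the restriction of $\mu$ to this set again satisfies
\eqref{gen}, and the rest of $\mu$ is the Riesz measure of the nonpositive
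function $\int_{|\l|<1/2}\log(|z-\l|/2)\,d\mu(\l)$.

Let $N$ be the least integer greater than $2\g$. All constants below depend only
on $C_1$, $A$ and $\g$. Put
$$
k(\xi)=\int\Bigl(\frac{1-|\l|}{|1-\bar\l\xi|}\Bigr)^{N+1}d\mu(\l),\qquad\xi\in\D.
$$

{\it Step 1.} Let $\nu$ be a probability measure with compact support in
$\{1/2\le|\xi|<1\}$ such that $\int\xi^n\,d\nu=0$ for all $n\ge1$. We prove that
\begin{equation}\label{dual}
\int k\,d\nu\le C_2\int M\,d\nu.
\end{equation}

Write $\l=e^{iz}$ and $\xi=e^{iw}$. Let $\s$ be the periodic measure in $\HH$
whose restriction to $\Pi$ is mapped to $\nu$ by $w\mapsto e^{iw}$. The identity
$$
\sum_{n\in\mathbb Z}\frac1{(w+2\pi n-\bar z)^2}=-\frac{\bar\l\xi}{(1-\bar\l\xi)^2}
$$
shows that $\int(w-\bar z)^{-2}d\s(w)=0$. Differentiation in $\bar z$ gives
\eqref{ann}.

We have $|1-\bar\l\xi|\le\min\{2,|w-\bar z|\}$ and
$1-|\l|\ge\frac12\min\{1,y_z\}$. Hence $V(z)=M(e^{iz})$ satisfies \eqref{admH}
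with $A'=4^\g A$. If $|\l|,|\xi|\ge1/2$, then also
$|1-\bar\l\xi|\ge c\min_n|w+2\pi n-\bar z|$ and $1-|\l|\le y_z\le2(1-|\l|)$.
Regarding the periodic function $b$ as a function of $\l$, we get
\begin{equation}\label{kb}
\int k\,d\nu\le C\int(1-|\l|)\,b(\l)\,d\mu(\l).
\end{equation}

Fix a compact set $F\subset\{1/2\le|\l|<1\}$ and put
$F_s=\{\l\in F:c_0b(\l)\ge s\}$. Suppose that $F_s\ne\emptyset$, and regard
$\psi_s$ as a function of $\z=e^{ix}$. By Lemma \ref{l2}, its Poisson integral at
a point $\l\in F_s$ is
$$
\frac1\pi\int_\R\frac{y_z\,\psi_s(x)}{|z-x|^2}\,dx\le C_3(1-|\l|).
$$
Therefore $\int_\T\psi_sP_{F_s}\,dm\le C_3\B(F_s)$.

Let $\ep=\min\{1,1/(2C_1C_3)\}$. Apply \eqref{gen} to $F_s$, and estimate $M^*$
by taking $t=1-e^{-\ep\psi_s(x)}\le\ep\psi_s(x)$. This gives
$$
\B(F_s)\le\frac{C_1}{2\pi}\int_0^{2\pi}V(x+i\ep\psi_s(x))\,dx+\frac12\,\B(F_s).
$$
Since $\B(F_s)<\infty$ and $V(x+i\ep y)\le A'(2/\ep)^\g V(x+iy)$, we obtain
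$$
\B(F_s)\le C\int_0^{2\pi}V(x+i\psi_s(x))\,dx.
$$
Integration in $s$ and Lemma \ref{l3} yield
$$
c_0\int_F(1-|\l|)\,b(\l)\,d\mu(\l)=\int_0^\infty\B(F_s)\,ds\le C\int M\,d\nu.
$$
As $F$ is arbitrary, \eqref{kb} proves \eqref{dual}.

Taking for $\nu$ the uniform measure on $|\xi|=1/2$, we find in particular that
\begin{equation}\label{mom}
\int(1-|\l|)^{N+1}d\mu(\l)\le CM(0).
\end{equation}
So $k$ is finite and continuous in $\D$, and $k\le CM(0)$ for $|\xi|\le1/2$.

\smallskip
{\it Step 2.} We find a harmonic function $h$ in $\D$ such that
\begin{equation}\label{maj}
h(0)\le0,\qquad k-h\le CM\ \text{ in }\D.
\end{equation}
For $1/2<R<1$ let $X_R=\{1/2\le|\xi|\le R\}$. For real $\varphi\in C(X_R)$ put
$$
S(\varphi)=\inf\{h(0):h\text{ is a real harmonic polynomial},\
h\ge\varphi\text{ on }X_R\}.
$$
This is a finite sublinear functional. Let $\Theta=k-C_2M$. By the Hahn--Banach
theorem there is a linear functional $\ell\le S$ with $\ell(\Theta)=S(\Theta)$.
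It is positive, and $\ell(h)=h(0)$ for harmonic polynomials $h$. Thus $\ell$ is
given by a measure $\nu$ as in Step 1, and \eqref{dual} shows that
$S(\Theta)\le0$.

Choose a harmonic polynomial $h_R$ with $h_R\ge\Theta$ on $X_R$ and
$h_R(0)\le1-R$. By \eqref{elem} and the minimum principle, $h_R\ge-CM(0)$ for
$|\xi|\le1/2$. Harnack's inequality now shows that the $h_R$ converge locally
uniformly in $\D$ along some sequence $R\to1$. The limit $h$ satisfies
\eqref{maj}.

\smallskip
{\it Step 3.} The Weierstrass factor
$W(\xi)=(1-\xi)\exp(\xi+\dots+\xi^N/N)$ satisfies $\log|W(\xi)|\le C|\xi|^{N+1}$
for all $\xi$, and $\bigl|\log|W(\xi)|\bigr|\le C|\xi|^{N+1}$ for $|\xi|\le3/4$.
Put
$$
v_0(z)=\int\log\Bigl|W\Bigl(\frac{1-|\l|^2}{1-\bar\l z}\Bigr)\Bigr|\,d\mu(\l).
$$
The integrand differs from $\log|z-\l|$ by a harmonic function of $z$. It is
$O((1-|\l|)^{N+1})$ as $|\l|\to1$, locally uniformly in $z$. By \eqref{mom},
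$v_0$ is subharmonic with Riesz measure $\mu$, and $|v_0(0)|\le CM(0)$. Moreover
$v_0\le C_4k$. The function
$$
v=v_0-v_0(0)-C_4\bigl(h-h(0)\bigr)
$$
has Riesz measure $\mu$ and vanishes at $0$. By \eqref{maj} and \eqref{elem},
$v\le CM$. \qed

\medskip
{\it Proof of Theorem \ref{t1}.}
Let $X$ be the integral in \eqref{crit}. By Theorem \ref{t3} and \eqref{mstar},
the theorem holds with $1+X$ in place of $X$. Since $\rho\le2$ and
$P_F\ge\B(F)/2$ on $\T$, we have $X\ge c\min\{1,\B(F)\}$ with $c=c(q)$. Hence
$\B(F)\le C(1+X)$ implies $\B(F)\le C'X$, with $C'=C'(C,q)$. \qed

\medskip
{\it Proof of Theorem \ref{t4}.}
For the counting measure $\mu$ of $Z$ we have $P_F=|B_F'|$ on $\T$. Suppose that
$v$ has Riesz measure $\mu$, and let $f_0$ be any analytic function with zero set
$Z$. Then $v-\log|f_0|=\operatorname{Re}g$ with $g$ analytic, so
$v=\log|f_0e^g|$. Apply Theorems \ref{t1} and \ref{t3}. \qed

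\medskip
{\it Derivation of Theorem FG.}
Let $0<t\le2$, $0<\ep\le1/2$ and $F\subset\{\rho>t\}$. In \eqref{gen} with
$M=\rho^{-q}$ use the bound $M^*(\z,s)\le(\ep t)^{-q}+\ep ts$ where
$\rho(\z)<t/2$, and $M^*(\z,s)\le\rho(\z)^{-q}$ elsewhere. On the first set
$|\z-\l|\ge t/2$ for all $\l\in F$, so the integral of $P_F$ over it is at most
$C\B(F)/t$. For small $\ep$ this term is absorbed by the left side, and we obtain
\begin{equation}\label{tail}
\int_{\rho>t}(1-|\l|)\,d\mu\le C\int_\T\frac{dm}{\max\{\rho,t\}^q}
=C\Bigl(2^{-q}+q\int_t^2\frac{m\{\rho<s\}}{s^{q+1}}\,ds\Bigr).
\end{equation}
If $\a=q$, let $t\to0$. If $\a<q$, multiply by $t^{q-\a-1}$ and integrate over
$(0,2)$. \qed

\medskip
{\it Proof of Theorem \ref{t2}.}
Assume \eqref{loc}. For a compact set $F$ put
$$
\phi(\z)=\int_{\{\l\in F:\ |\l-\z|\le2\rho(\l)\}}\frac{1-|\l|}{\rho(\l)}\,d\mu(\l).
$$
The arc $\{\z\in\T:|\l-\z|\le2\rho(\l)\}$ has measure at least $\rho(\l)/\pi$, so
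$\B(F)\le\pi\int_\T\phi\,dm$.

Fix $\z\in\T$ and $t\in(0,1]$. The points $\l$ with $\rho(\l)\le t$ contribute at
most $4tP_F(\z)$ to $\phi(\z)$. The other points satisfy
$\rho(\l)\ge\max\{t,\rho(\z)/3\}$. Those with $r\le\rho(\l)<2r$ lie in a disk of
radius $4r$. They are therefore covered by an absolutely bounded number of sets
$\Delta(z)$ with $r\le\rho(z)<2r$, and by \eqref{loc} they contribute at most
$Cr^{-q}$. Summing over dyadic values of $r$ we get
$$
\phi(\z)\le4tP_F(\z)+C\,(t+\rho(\z))^{-q}.
$$
Thus $\phi(\z)\le CM^*(\z,P_F(\z))$ for $M=\rho^{-q}$, and Theorem \ref{t3}
applies.

Conversely, let $q>1$, so that $2p>1$, and assume \eqref{crit}. Let
$F\subset\Delta(z)$ be compact, $r=\rho(z)$ and $\B=\B(F)$. If $|\z-z|\le3r/4$,
then $\rho(\z)\ge r/4$. Otherwise $P_F(\z)\le18\,\B\,|\z-z|^{-2}$. Hence
$$
\B\le C\bigl(r^{1-q}+\B^p\,r^{1-2p}\bigr).
$$
Since $(1-2p)/(1-p)=1-q$, this gives \eqref{loc}. The example below shows that
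\eqref{loc} is not necessary when $q\le1$. \qed

\medskip
{\bf Example.} Let $q=1$, let $\mu$ be carried by $[0,1)$, and put
$n(t)=\B([0,1-t])$, $0<t\le1$. Then \eqref{crit} is equivalent to
$$
n(t)\le C\log^\kappa(2/t),\qquad\text{where $\kappa=1$ for $E=\{1\}$ and
$\kappa=2$ for $E=\T$.}
$$
(Logarithmic factors at this critical order are classical; compare Carleman's
formula and \cite{hk}.)

For $E=\{1\}$ the necessity follows from \eqref{tail}. For $E=\T$ take
$F=[0,1-t]$. Then $P_F(\z)\le Cn(t)(|1-\z|+t)^{-2}$, so
$n(t)\le C\sqrt{n(t)}\,\log(2/t)$.

For the sufficiency we may assume that $\B=\B(F)$ is large, by the lower bound
for $X$ in the proof of Theorem \ref{t1}. Define $t$ by
$C\log^\kappa(2/t)=\B/2$. At least half of $\B$ comes from $(1-t,1)$, so
$P_F(\z)\ge\B/(8|1-\z|^2)$ when $|1-\z|\ge t$. The integral in \eqref{crit} is
then at least $c\log(2/t)$ for $E=\{1\}$, and at least $c\sqrt\B\,\log(2/t)$ for
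$E=\T$. In both cases it is at least $c\B$.

Now let $E$ be arbitrary. After a rotation, $1\in E$. Put $t_j=\exp(-2^j)$, and
let $\mu$ have mass $d_j/t_j$ at the point $1-t_j$, $j\ge1$. If $q=1$, take
$d_j=2^j$. Then $n(t)\le2\log(2/t)$, so $\mu$ is the Riesz measure of some
$v\le K|1-z|^{-1}\le K\rho^{-1}$. If $q<1$, take $d_j=2^{-j}$. Then $\mu$ is the
Riesz measure of a negative subharmonic function. In both cases
$d_j/t_j^{1-q}\to\infty$, so \eqref{loc} fails.

\section{Discrete spectrum of contraction operators}\label{s3}

As in \cite{fg1}, perturbation determinants carry these results over to
eigenvalues. Let $U$ be a unitary operator in a Hilbert space with spectrum $E$.
Let $T$ be a contraction such that $T-U$ belongs to the Schatten--von Neumann
class $\mathcal S_q$, $q>0$. Denote by $Z$ the set of eigenvalues of $T$ in $\D$,
counted with algebraic multiplicities.

\begin{theorem}\label{t5}
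Let $\|T-U\|\le1/2$ and $D=\|T-U\|_q^q$. For every finite $F\subset Z$,
$$
\sum_{\l\in F}(1-|\l|)\le C(q)\int_\T
\min\bigl\{D\rho^{-q},\,D^{1/(q+1)}|B_F'|^{q/(q+1)}\bigr\}\,dm.
$$
If $q>1$, then for every $z\in\D$,
$$
\sum_{\l\in Z\cap\Delta(z)}(1-|\l|)\le C(q)\,D\,\rho(z)^{1-q}.
$$
\end{theorem}

\begin{proof}
We may assume $D>0$. Let $n$ be the integer with $q\le n<q+1$. The regularized
determinant $u(z)=\det_n\bigl(I+(T-U)(U-z)^{-1}\bigr)$ is analytic in $\D$, and
its zero set is $Z$. We have $\|(U-z)^{-1}\|=1/\rho(z)$, and
$\log|\det_n(I+Y)|\le c_q\|Y\|_q^q$ by \cite[Lemma XI.9.22]{ds}. Hence
$\log|u|\le c_qD\rho^{-q}$.

The number $u(0)$ is the product of the Weierstrass factors of genus $n-1$ at the
points $-\l_j$, where $\l_j$ are the eigenvalues of $(T-U)U^{-1}$. Since
$|\l_j|\le1/2$, Weyl's inequality gives
$$
\bigl|\log|u(0)|\bigr|\le2\sum_j|\l_j|^n\le2\sum_j|\l_j|^q\le2D.
$$
Thus $v=(c_q'D)^{-1}\log|u/u(0)|$, with $c_q'=c_q+2^{q+1}$, satisfies $v(0)=0$
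and $v\le\rho^{-q}$. Its Riesz measure is the counting measure of $Z$ divided by
$c_q'D$. Apply Theorems \ref{t1} and \ref{t2}.
\end{proof}

\end{document}
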